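\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\renewcommand{\labelenumi}{\textit{\roman{enumi}.)}}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\Fun}{\mathscr{M}}
\newcommand{\Cont}{\mathscr{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\rR}{\mathsf{R}}
\newcommand{\rC}{\mathsf{C}}
\newcommand{\rK}{\mathsf{K}}
\newcommand{\mult}{\mathsf{m}}
\newcommand{\id}{\mathsf{id}}
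\newcommand{\I}{\mathrm{i}}
\newcommand{\dCE}{\delta_{\mathrm{CE}}}
\newcommand{\HCE}{\mathrm{H}^2_{\mathrm{CE}}}
\newcommand{\ra}{\mathbin{\triangleleft}}
\newcommand{\la}{\mathbin{\triangleright}}
\newcommand{\cc}[1]{\overline{#1}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\Ord}{\mathcal{O}}

\title{Existence, Classification and Positivity of Drinfel'd Twists\\
  from the Poincar\'e--Birkhoff--Witt Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Esposito, Schnitzer and
  Waldmann that, over any commutative ring containing $\mathbb{Q}$, a
  non-degenerate $r$-matrix can be quantized by Drinfel'd twists, and
  that these are classified by formal series in the second
  Chevalley--Eilenberg cohomology. Existence comes down to inverting a
  triangular matrix. The class of a twist is represented by the unique
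  solution of a quadratic equation for a closed two-form. The proof uses
  no connection, no Fedosov resolution and no Hochschild cohomology. We
  also obtain strongly positive twists of Wick type, for which an almost
  K\"ahler structure is enough.
\end{abstract}

\tableofcontents

\section{Introduction}

Formal deformations of associative algebras \cite{Ger}, and the star
products of deformation quantization \cite{BFFLS} among them, are seldom
given by a formula. Symmetries can provide one. Let $\g$ be a Lie algebra
with universal enveloping algebra $\U$. A \emph{Drinfel'd twist} is a
series $\F = 1\otimes 1 + tF_1 + t^2F_2 + \cdots \in (\U\otimes\U)[[t]]$
with
\begin{equation}\label{eq:twist}
  (\Delta\otimes\id)(\F)(\F\otimes 1) = (\id\otimes\Delta)(\F)(1\otimes\F),
  \qquad
  (\epsilon\otimes\id)\F = 1 = (\id\otimes\epsilon)\F .
\end{equation}
If $\g$ acts by derivations on an algebra $\A$ with product $\mult$, the
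first identity makes the \emph{universal deformation formula}
\begin{equation}\label{eq:udf}
  a \star b = \mult\bigl(\F \la (a\otimes b)\bigr)
\end{equation}
associative on $\A[[t]]$. For $S \in 1 + t\U[[t]]$ with $\epsilon(S)=1$,
the element $\F' = \Delta(S)\F(S\otimes S)^{-1}$ is another twist. One
calls it \emph{equivalent} to $\F$ and writes $\F'\sim\F$. Equivalent
twists have the same \emph{$r$-matrix} $r$, defined by
$\F - \F_{21} = tr + \Ord(t^2)$.

Drinfel'd \cite{Dri} quantized a non-degenerate real $r$-matrix by
restricting the canonical star product \cite{Gut} on the dual of a central
extension of $\g$ to a coadjoint orbit. His results were worked out by
Moreno and Valero \cite{MV}. Over $\mathbb{R}$ the classification can be
obtained by Fedosov's method \cite{Fed}, see Bertelson, Bieliavsky and Gutt
\cite{BBG} and Xu \cite{XuDyn}. Halbout \cite{Hal} treats arbitrary
$r$-matrices by means of formality.

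Esposito, Schnitzer and Waldmann \cite{ESW} work over a commutative ring
containing $\mathbb{Q}$, with $\g$ free of finite rank and $r$
non-degenerate. They construct universal deformation formulas and twists,
and they establish a bijection
\begin{equation}\label{eq:main}
  \HCE(\g)[[t]] \;\cong\;
  \{\text{twists with $r$-matrix } r\}/\!\sim ,
\end{equation}
see \cite[Thms.~3.6, 4.5 and 5.6]{ESW}. Their existence proof goes through
a symplectic connection, Fedosov's recursion and a homotopy for the Fedosov
differential. Their classification needs in addition a second recursion for
equivalences, a Hochschild--Kostant--Rosenberg theorem, and an order by
order normalization of equivalences.

Our aim is to prove these results, in the same generality, without any of
those tools. Let $\beta$ be a closed formal deformation of the two-form
inverse to $r$, and consider the algebra with relations
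$xy-yx = t([x,y]+\beta(x,y))$. By the Poincar\'e--Birkhoff--Witt (PBW)
theorem its continuous $k$-linear forms are a free module of rank one over
$\U^{\otimes k}[[t]]$. The case $k=2$ defines a twist $\F_\beta$, the case
$k=3$ proves the twist identity, and the case $k=1$ supplies all
equivalences. Conversely, for a given twist $\F$ we recover $\beta$ as the
unique solution of
\begin{equation}\label{eq:quadratic}
  (J^\beta_x\otimes J^\beta_y)(\F-\F_{21}) = t\,\beta(x,y)
  \qquad (x,y\in\g),
\end{equation}
where the $J^\beta_x$ are explicit functionals on $\U$ which are linear in
$\beta$ and independent of $\F$. The only unknown in the classification is
therefore a two-form on $\g$.

Several ideas are borrowed. The twist $\F_\beta$ is Drinfel'd's, written
without the Lie group, and we claim no novelty for it or for letting the
cocycle depend on $t$. Studying a twist through the algebra dual to it goes
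back, for finite groups, to Movshev \cite{Mov}. The map $J^\beta$ is a
quantum momentum map \cite{XuMom}, and Hamachi \cite{Ham} used such maps to
define invariants of homogeneous star products. The closest relative of our
classification that we know concerns Hopf $2$-cocycles of unipotent groups.
There the twisted function algebra of the support is a Weyl algebra, so its
derivations are inner, and this identifies it with a twisted enveloping
algebra, see Brown and Gelaki \cite{BG}. What we add is the reduction to
\eqref{eq:quadratic} and to the freeness statement, which makes any
structure theory of the dual algebra unnecessary.

Section~\ref{sec:setup} proves the freeness statement, and
Sections~\ref{sec:existence} and~\ref{sec:class} deduce existence and
classification. These three sections contain the whole proof of
\eqref{eq:main}. In Section~\ref{sec:positive} we construct strongly
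positive deformations as in \cite[Thm.~6.7]{ESW}, under a weaker
hypothesis. The appendix locates the Fedosov twists of \cite{ESW} in our
classification and shows that the two bijections agree up to a sign
convention.

\section{The Algebraic Set-Up}\label{sec:setup}

Let $\rR\supseteq\mathbb{Q}$ be a commutative ring and put $\rK=\rR[[t]]$.
Let $\g$ be a Lie algebra over $\rR$ with basis $e_1,\dots,e_n$, and let
$r=r^{ij}e_i\otimes e_j$ be an antisymmetric $r$-matrix with $(r^{ij})$
invertible. Repeated indices are summed. We define
$\omega\in\Lambda^2\g^*$ by
\begin{equation}\label{eq:omega}
  r^{ij}\,\omega(x,e_j)\,e_i = x \qquad (x\in\g).
\end{equation}
As usual, the classical Yang--Baxter equation for $r$ says that $\omega$ is
closed, i.e.\ $\sum_{\mathrm{cyc}}\omega([x,y],z)=0$. We denote by $\Zc$
the closed elements of $\Lambda^2\g^*[[t]]$ and set
$\Zc_\omega=\omega+t\Zc$. For a one-form $\xi$ we have
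$(\dCE\xi)(x,y)=-\xi([x,y])$. In any $\rK$-algebra which has no $t$-torsion
and is commutative modulo $t$ we use the Lie bracket
$\{a,b\}=\frac1t(ab-ba)$.

For $\beta\in\Zc_\omega$ let $B_\beta$ be the quotient of the tensor
algebra of $\g[[t]]$ over $\rK$ by the relations
\begin{equation}\label{eq:relations}
  xy-yx = t\bigl([x,y]+\beta(x,y)\bigr).
\end{equation}
Since $\beta$ is non-degenerate, $\g[[t]]$ has a basis $y_1,\dots,y_n$ with
$\beta(y_i,e_j)=\delta_{ij}$. For a multi-index $\alpha$ let
$y^\alpha\in B_\beta$ be the average of all orderings of the product
$y_1^{\alpha_1}\cdots y_n^{\alpha_n}$.

The PBW theorem \cite[Ch.~I, \S2.7]{Bou} states that for a Lie algebra
which is free over a commutative $\mathbb{Q}$-algebra, the ordered
monomials form a basis of the enveloping algebra, and so do the symmetrized
monomials. Now $B_\beta$ is the enveloping algebra of
$\g[[t]]\oplus\rK c$, with $c$ central and bracket $t([x,y]+\beta(x,y)c)$,
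divided by $c-1$. Hence the $y^\alpha$ form a $\rK$-basis of $B_\beta$. Let
\[
  \phi\colon B_\beta\longrightarrow\rK
\]
be the coefficient of $y^0=1$.

By a \emph{word} of length $m$ we mean a product of $m$ elements of
$\g[[t]]$. Exchanging two adjacent letters changes it by $t$ times a
combination of words of lengths $m-1$ and $m-2$. By induction,
\begin{equation}\label{eq:words}
  \text{a word of length $m$ lies in the $\rK$-span of the }
  t^jy^\alpha \text{ with } 2j+|\alpha|\ge m .
\end{equation}
We call a $\rK$-multilinear form $\lambda\colon B_\beta^k\to\rK$
\emph{continuous} if for every $N$ it takes values in $t^N\rK$ on all
$k$-tuples of words of sufficiently large total length. By
\eqref{eq:words} this holds if and only if
$\lambda(y^{\alpha^{(1)}},\dots,y^{\alpha^{(k)}})\to0$ $t$-adically as the
total degree tends to infinity. Let $\Cont_k$ be the module of these forms.

The derivations $b\ra z=\{b,z\}$, $z\in\g$, define a right action of $\U$
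on $B_\beta$, with
\begin{equation}\label{eq:action}
  x\ra z=[x,z]+\beta(x,z)\qquad (x\in\g[[t]]).
\end{equation}
Thus $\U^{\otimes k}[[t]]$ acts from the left on $k$-linear forms by
\[
  \bigl((u_1\otimes\dots\otimes u_k)\lambda\bigr)(b_1,\dots,b_k)
  =\lambda(b_1\ra u_1,\dots,b_k\ra u_k).
\]
If $\mult$ denotes the product of $B_\beta$, the Leibniz rule reads
\begin{equation}\label{eq:leibniz}
  (u\lambda)\circ\mult=\Delta(u)(\lambda\circ\mult),
\end{equation}
and the same holds in each argument of a multilinear form.

\begin{lemma}[Freeness]\label{lem:free}
  For every $k\ge1$ the map $u\mapsto u\,\phi^{\otimes k}$ is a bijection
  $\U^{\otimes k}[[t]]\to\Cont_k$.
\end{lemma}
\begin{proof}
  We have $y_i\ra e_j=\delta_{ij}+[y_i,e_j]$. On symmetrized monomials the
  derivation $\ra\, e_j$ therefore acts as $\partial/\partial y_j$ plus an
  operator preserving the degree. For
  $e^\gamma=e_1^{\gamma_1}\cdots e_n^{\gamma_n}\in\U$ this gives
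  \begin{equation}\label{eq:triangular}
    (e^\gamma\phi)(y^\alpha)=\alpha!\,\delta_{\alpha\gamma}
    \qquad\text{whenever } |\alpha|\ge|\gamma| .
  \end{equation}
  By triangularity, the $e^\gamma\phi$ are a $\rK$-basis of the linear
  forms which vanish on all but finitely many $y^\alpha$. Their $k$-fold
  tensor products are then a basis of the finitely supported $k$-linear
  forms. So our map is an isomorphism from $\U^{\otimes k}\otimes_\rR\rK$
  onto these forms. The $t$-adic completions of the two modules are
  $\U^{\otimes k}[[t]]$ and $\Cont_k$.
\end{proof}

\section{Construction of Twists and Universal Deformation Formulas}
\label{sec:existence}

A product of words is a word, so $\phi\circ\mult$ is continuous. By
Lemma~\ref{lem:free} there is exactly one
$\F_\beta\in(\U\otimes\U)[[t]]$ with
\begin{equation}\label{eq:def}
  \phi\circ\mult=\F_\beta\,\phi^{\otimes2}.
\end{equation}
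To write it down, let $u_\alpha\in\U[[t]]$ be such that $u_\alpha\phi$ is
the coefficient of $y^\alpha$. By \eqref{eq:triangular}, one finds
$u_\alpha$ by solving a finite triangular linear system. Then
\begin{equation}\label{eq:formula}
  \F_\beta=\sum_{\alpha,\gamma}\phi(y^\alpha y^\gamma)\;
  u_\alpha\otimes u_\gamma .
\end{equation}
By \eqref{eq:words}, only the terms with $|\alpha|+|\gamma|\le2N$
contribute up to order $t^N$.

\begin{theorem}[Existence of twists]\label{thm:existence}
  For every $\beta\in\Zc_\omega$ the element $\F_\beta$ is a twist, and
  $\F_\beta=1\otimes1+\frac t2r+\Ord(t^2)$.
\end{theorem}
\begin{proof}
  By \eqref{eq:def} and \eqref{eq:leibniz}, the trilinear forms
  $\phi((ab)c)$ and $\phi(a(bc))$ are
  \[
    (\Delta\otimes\id)(\F_\beta)(\F_\beta\otimes1)\,\phi^{\otimes3}
    \quad\text{and}\quad
    (\id\otimes\Delta)(\F_\beta)(1\otimes\F_\beta)\,\phi^{\otimes3}.
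  \]
  They coincide, so Lemma~\ref{lem:free} gives the first identity in
  \eqref{eq:twist}. Inserting $1$ as the first argument in \eqref{eq:def}
  gives $\phi=((\epsilon\otimes\id)\F_\beta)\phi$, hence
  $(\epsilon\otimes\id)\F_\beta=1$. The second argument is treated in the
  same way.

  Finally, $u_0=1$, and the coefficient of $y_i$ is $e_i\phi$. Moreover
  $\phi(y_iy_j)=\frac t2\beta(y_i,y_j)$ by \eqref{eq:relations}. Thus
  \eqref{eq:formula} begins with
  $1\otimes1+\frac t2\beta(y_i,y_j)\,e_i\otimes e_j$. Modulo $t$ we have
  $y_j\equiv r^{kj}e_k$ by \eqref{eq:omega}, so
  $\beta(y_i,y_j)\equiv r^{ij}$.
\end{proof}

\begin{corollary}[Universal deformation formula]\label{cor:udf}
  Let $\beta\in\Zc_\omega$, let $s=s^{ij}e_i\otimes e_j$ be symmetric and
  put $\pi=r+s$. Then $\F_\beta$ is equivalent to a twist
  $\F=1\otimes1+\frac t2\pi+\Ord(t^2)$. For every associative algebra $\A$
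  on which $\g$ acts by derivations, \eqref{eq:udf} is an associative
  deformation with
  \[
    a\star b=ab+\tfrac t2\pi^{ij}(e_i\la a)(e_j\la b)+\Ord(t^2).
  \]
\end{corollary}
\begin{proof}
  Take $\F=\Delta(S)\F_\beta(S\otimes S)^{-1}$ with
  $S=1+\frac t4s^{ij}e_ie_j$. Applying the two sides of the first identity
  in \eqref{eq:twist} to $a\otimes b\otimes c$ and multiplying gives
  $(a\star b)\star c$ and $a\star(b\star c)$.
\end{proof}

\begin{remark}
  In \cite{ESW} the tensor $s$ has to be parallel for a symplectic
  torsion-free connection, whereas here it is arbitrary. Over a field,
  every antisymmetric $r$-matrix is non-degenerate on the Lie subalgebra
  spanned by its tensor factors \cite[Props.~3.2--3.3]{ES}. So
  Theorem~\ref{thm:existence} also yields Drinfel'd's theorem for
  degenerate $r$.
\end{remark}

\section{Classification of the Twists}\label{sec:class}

We first describe the equivalence class of $\F_\beta$ by varying the
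functional $\phi$.

\begin{definition}
  A form $\psi\in\Cont_1$ on $B_\beta$ is \emph{admissible} if $\psi(1)=1$
  and $\psi(w)\in t\rK$ for all words $w$ of positive length. The pair
  $(\beta,\psi)$ \emph{realizes} $\F\in(\U\otimes\U)[[t]]$ if $\psi$ is
  admissible and $\psi\circ\mult=\F\,\psi^{\otimes2}$.
\end{definition}

\begin{lemma}\label{lem:realize}
  Let $\beta\in\Zc_\omega$ and $\F\in(\U\otimes\U)[[t]]$.
  \begin{enumerate}
  \item $\F$ is a twist equivalent to $\F_\beta$ if and only if
    $(\beta,\psi)$ realizes $\F$ for some $\psi$.
  \item If $(\beta,\psi)$ realizes $\F$ and $\xi\in t\g^*[[t]]$, then so
    does a pair $(\beta+\dCE\xi,\psi')$ with $\psi'|_\g=\psi|_\g+\xi$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  A form $\psi\in\Cont_1$ is admissible if and only if $\psi(1)=1$ and
  $\psi-\phi\in t\Cont_1$. By Lemma~\ref{lem:free} this means $\psi=S\phi$
  with $\epsilon(S)=1$ and $S\in1+t\U[[t]]$. In that case
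  \[
    \psi\circ\mult=\Delta(S)\F_\beta\,\phi^{\otimes2}
    \quad\text{and}\quad
    \F\,\psi^{\otimes2}=\F(S\otimes S)\,\phi^{\otimes2}.
  \]
  These forms agree if and only if $\Delta(S)\F_\beta=\F(S\otimes S)$,
  which proves the first part.

  By \eqref{eq:relations}, the map $x\mapsto x+\xi(x)$ extends to a
  homomorphism $\theta\colon B_{\beta+\dCE\xi}\to B_\beta$. It commutes
  with $\ra$ because scalars are central. It sends a word of length $m$ to
  a combination of elements $t^jw$ with $w$ a word of length $m-j$. Hence
  $\psi'=\psi\circ\theta$ is admissible and has the required properties.
\end{proof}

Now fix an arbitrary twist $\F$ with $r$-matrix $r$. On
$\Fun=\operatorname{Hom}_\rR(\U,\rK)$ put
\[
  (f\star h)(u)=(f\otimes h)(\Delta(u)\F)
  \qquad\text{and}\qquad
  (f\ra z)(u)=f(zu).
\]
By \eqref{eq:twist} this is an associative algebra with unit $\epsilon$. It
is commutative modulo $t$, and $\g$ acts on it from the right by
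derivations. We look for an equivariant homomorphism $B_\beta\to\Fun$.

For any $\beta\in\Zc$ let $V_\beta=\g[[t]]\oplus\rK$ be the central
extension with bracket $\{x,y\}=[x,y]+\beta(x,y)$. It is a right
$\U$-module via $v\ra z=\{v,z\}$. Let $J_v(u)=J^\beta_v(u)$ be the
$\rK$-component of $v\ra u$. Then $J\colon V_\beta\to\Fun$ is equivariant
and $J_1=\epsilon$. For $x,z_1,\dots,z_k\in\g$ we have
\begin{equation}\label{eq:J}
  J_x(1)=0,\qquad
  J_x(z_1\cdots z_k)=\beta\bigl([\dots[x,z_1],\dots,z_{k-1}],z_k\bigr),
\end{equation}
so $J_x$ is linear in $\beta$. The failure of $J$ to preserve brackets is
\[
  E(x,y)=\{J_x,J_y\}-J_{[x,y]}-\beta(x,y)\epsilon\;\in\;\Fun .
\]
Its value at $1\in\U$ is the two-form
\begin{equation}\label{eq:Phi}
  \Phi(\beta)(x,y)=\tfrac1t(J_x\otimes J_y)(\F-\F_{21})-\beta(x,y).
\end{equation}

\begin{lemma}\label{lem:defect}
  Let $\beta\in\Zc_\omega$ and $\Phi(\beta)=t^k\eta+\Ord(t^{k+1})$ with
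  $\eta\in\Lambda^2\g^*$. Then $E$ is divisible by $t^k$ and $\eta$ is
  closed. In particular, $\Phi(\beta)=0$ implies $E=0$.
\end{lemma}
\begin{proof}
  The map $(v,v')\mapsto\{J_v,J_{v'}\}-J_{\{v,v'\}}$ is equivariant and
  vanishes if $v$ or $v'$ is a scalar. Therefore
  \begin{equation}\label{eq:Eequiv}
    E(x,y)(zu)=E([x,z],y)(u)+E(x,[y,z])(u).
  \end{equation}
  By induction on the degree of $u$, every $E(x,y)(u)$ is a sum of values
  of $\Phi(\beta)$. This proves the first claim.

  The Jacobi identities in $\Fun$ and $V_\beta$ give
  \begin{equation}\label{eq:bianchi}
    \sum_{\mathrm{cyc}}\Bigl(\{E(x,y),J_z\}+E([x,y],z)\Bigr)=0 .
  \end{equation}
  For $f\in\Fun$ we have
  $\{f,J_z\}(1)\equiv r^{ij}f(e_i)\,\omega(z,e_j)=f(z)$ modulo $t$.
  Evaluate \eqref{eq:bianchi} at $1$, take the coefficient of $t^k$, and
  use \eqref{eq:Eequiv} with $u=1$. The result is
  \[
    0=\sum_{\mathrm{cyc}}
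    \bigl(\eta([x,z],y)+\eta(x,[y,z])+\eta([x,y],z)\bigr)
    =-\sum_{\mathrm{cyc}}\eta([x,y],z). \qedhere
  \]
\end{proof}

\begin{lemma}\label{lem:newton}
  There is exactly one $\beta_\F\in\Zc_\omega$ with $\Phi(\beta_\F)=0$.
\end{lemma}
\begin{proof}
  We have $\Phi(\beta)=Q(\beta,\beta)-\beta$ for the $\rK$-bilinear map
  \[
    Q(\beta,\beta')(x,y)=\tfrac1t(J^\beta_x\otimes J^{\beta'}_y)(\F-\F_{21})
    \equiv r^{ij}\beta(x,e_i)\beta'(y,e_j) \pmod t .
  \]
  By \eqref{eq:omega}, $Q(\omega,\eta)\equiv Q(\eta,\omega)\equiv\eta$
  modulo $t$ for all $\eta\in\Zc$. Hence $\Phi(\omega)=\Ord(t)$, and for
  $\beta\in\Zc_\omega$ and $k\ge1$
  \begin{equation}\label{eq:linear}
    \Phi(\beta+t^k\eta)=\Phi(\beta)+t^k\eta+\Ord(t^{k+1}).
  \end{equation}
  This shows that $\Phi$ is injective on $\Zc_\omega$. To find a zero,
  start with $\beta=\omega$. If $\Phi(\beta)=t^k\eta+\Ord(t^{k+1})$ with
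  $\eta\in\Lambda^2\g^*$, then $\beta-t^k\eta\in\Zc_\omega$ by
  Lemma~\ref{lem:defect}, and $\Phi(\beta-t^k\eta)=\Ord(t^{k+1})$ by
  \eqref{eq:linear}. Iterating gives a sequence which converges to a zero
  of $\Phi$.
\end{proof}

\begin{lemma}\label{lem:centered}
  Let $\beta\in\Zc_\omega$. Then $\beta=\beta_\F$ if and only if $\F$ is
  realized by a pair $(\beta,\psi)$ with $\psi|_\g=0$.
\end{lemma}
\begin{proof}
  For such a pair, \eqref{eq:action} gives $\psi(x\ra u)=J_x(u)$. Hence
  \[
    (J_x\otimes J_y)(\F-\F_{21})=\psi(xy-yx)=t\beta(x,y),
  \]
  which says $\Phi(\beta)=0$.

  Conversely, let $\Phi(\beta)=0$. Then $E=0$, so $x\mapsto J_x$ extends to
  an algebra homomorphism $B_\beta\to\Fun$, $b\mapsto J_b$. It is
  equivariant, since it is so on generators. Put $\psi(b)=J_b(1)$. Then
  $\psi(1)=1$, $\psi|_\g=0$ and $\psi(b\ra u)=J_b(u)$. It follows that
  \[
    \psi(ab)=(J_a\otimes J_b)(\F)=(\F\,\psi^{\otimes2})(a,b).
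  \]
  For a word $w$ and a letter $x$ this becomes, as $\psi(x)=0$,
  \begin{equation}\label{eq:step}
    \psi(wx)=\sum_{j\ge1}t^j\,(F_j\,\psi^{\otimes2})(w,x)\;\in\;t\rK .
  \end{equation}
  Only continuity is left to check. Suppose that $\psi$ maps all words of
  length at least $m$ into $t^N\rK$. Let $d$ bound the degrees of the first
  tensor factors of $F_1,\dots,F_N$. By \eqref{eq:action}, acting with an
  element of $\g$ shortens words by at most one letter. So \eqref{eq:step}
  shows that $\psi$ maps all words of length at least $m+d+1$ into
  $t^{N+1}\rK$. Induction on $N$ completes the proof.
\end{proof}

We can now prove the main theorem.

\begin{theorem}[Classification of twists]\label{thm:class}
  Let $\g$ be a Lie algebra which is free of finite rank over a commutative
  ring $\rR\supseteq\mathbb{Q}$, and let $r$ be a non-degenerate
  $r$-matrix. For a twist $\F$ with $r$-matrix $r$ and for
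  $\beta\in\Zc_\omega$ one has
  \begin{equation}\label{eq:criterion}
    \F\sim\F_\beta
    \quad\Longleftrightarrow\quad
    \beta-\beta_\F\in\dCE\bigl(t\g^*[[t]]\bigr).
  \end{equation}
  The map $\Omega\mapsto\F_{\omega+\Omega}$ induces a bijection from
  $t\HCE(\g)[[t]]\cong\HCE(\g)[[t]]$ onto the set of equivalence classes of
  twists with $r$-matrix $r$. Its inverse is
  $[\F]\mapsto[\beta_\F-\omega]$.
\end{theorem}
\begin{proof}
  By Lemma~\ref{lem:centered}, some pair $(\beta_\F,\psi)$ realizes $\F$.
  Lemma~\ref{lem:realize} then gives $\F\sim\F_{\beta_\F+\dCE\xi}$ for all
  $\xi\in t\g^*[[t]]$.

  Conversely, if $\F\sim\F_\beta$, then some pair $(\beta,\psi)$ realizes
  $\F$. Apply the second part of Lemma~\ref{lem:realize} with
  $\xi=-\psi|_\g$. The new functional vanishes on $\g$, so
  $\beta+\dCE\xi=\beta_\F$ by Lemma~\ref{lem:centered}. This proves
  \eqref{eq:criterion}.

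  In particular every $\F$ is equivalent to $\F_{\beta_\F}$. As
  $\phi|_\g=0$, Lemma~\ref{lem:centered} also gives
  $\beta_{\F_\beta}=\beta$. Thus $\F_\beta\sim\F_{\beta'}$ if and only if
  $\beta'-\beta\in\dCE(t\g^*[[t]])$.
\end{proof}

\begin{example}[Abelian Lie algebras]
  If $\g$ is abelian, then $\U$ is graded and $J_x$ vanishes outside degree
  one. Let $\rho$ be the component of $\frac1t(\F-\F_{21})$ in
  $(\g\otimes\g)[[t]]$. Equation~\eqref{eq:quadratic} says that $\beta_\F$
  is inverse to $\rho$ in the sense of \eqref{eq:omega}. Hence two twists
  with $r$-matrix $r$ are equivalent exactly when they have the same
  $\rho$.
\end{example}

\section{Hermitian and Strongly Positive Deformations}\label{sec:positive}

By Lemma~\ref{lem:realize}, choosing a twist within a class amounts to
choosing a functional on $B_\beta$. To obtain positivity we take the vacuum
state of a Wick algebra. The use of Wick products for this purpose follows
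\cite{BWpos,ESW}. For almost K\"ahler star products see \cite{KS}.

Let $\rR$ be ordered and $\rC=\rR(\I)$. We order $\rR[[t]]$ by the sign of
the lowest non-zero coefficient. Assume that
$\g_\rC=\g\otimes_\rR\rC$ has a basis
$Z_1,\dots,Z_\nu,\cc Z_1,\dots,\cc Z_\nu$ such that
\begin{equation}\label{eq:kaehler}
  \I r=2g^{k\ell}\bigl(Z_k\otimes\cc Z_\ell-\cc Z_\ell\otimes Z_k\bigr)
\end{equation}
for a Hermitian matrix $g$ with $\cc{z_k}\,g^{k\ell}z_\ell\ge0$ for all
$z\in\rC^\nu$. We call this an \emph{almost K\"ahler structure}. A K\"ahler
structure in the sense of \cite[Sect.~6]{ESW} provides these data together
with a compatible connection, which we do not need.

We apply the previous sections over $\rC$ to the $r$-matrix $\I r$, whose
two-form is $-\I\omega$. Fix a real $\Omega\in t\Zc$ and put
$\beta=-\I(\omega+\Omega)$. Since $\beta$ is imaginary, $B_\beta$ has a
$^*$-involution with $t^*=t$ and $x^*=-x$ for $x\in\g$. It satisfies
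$(b\ra u)^*=b^*\ra\cc u$, where the bar is complex conjugation on
$\U_\rC=\U\otimes_\rR\rC$.

Let $\W$ be the space of formal power series over $\rC$ in $t$ and the
linear coordinates on $\g$. We give $t$ degree two and the coordinates
degree one. Let $\partial_x$ be the derivative along $x$, and let
$\sigma\colon\W\to\rC[[t]]$ be evaluation at the origin. The Wick product
\[
  f\circ h=\mult\Bigl(\exp\bigl(2t\,g^{k\ell}\,
  \partial_{Z_k}\otimes\partial_{\cc Z_\ell}\bigr)(f\otimes h)\Bigr)
\]
is associative and graded, and $\cc{f\circ h}=\cc h\circ\cc f$. By
\eqref{eq:kaehler} and \eqref{eq:omega}, the linear functions
$P^0_x=-\I\omega(x,\cdot\,)$ satisfy $\{f,P^0_x\}=\partial_xf$. The next
lemma is the familiar formal Darboux argument.

\begin{lemma}\label{lem:darboux}
  There is a $^*$-homomorphism $B_\beta\to\W$, $b\mapsto P_b$, such that
  $P_x-P^0_x$ has degree at least two for all $x\in\g$.
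\end{lemma}
\begin{proof}
  We need imaginary elements $P_x$, linear in $x\in\g$, for which
  \[
    E(x,y)=\{P_x,P_y\}-P_{[x,y]}-\beta(x,y)
  \]
  vanishes. Note that $E$ is imaginary whenever $P$ is. For $P=P^0$ it has
  degree at least one. Suppose that $P-P^0$ has degree at least two and
  that $E$ begins with a term $E_d$ of degree $d\ge1$.
  Identity~\eqref{eq:bianchi} holds with $P$ in place of $J$, and its part
  of degree $d-1$ is $\sum_{\mathrm{cyc}}\partial_zE_d(x,y)=0$. The
  Poincar\'e lemma for polynomial forms gives imaginary $h_x$ of degree
  $d+1$ with $E_d(x,y)=\partial_xh_y-\partial_yh_x$. Replacing $P$ by $P+h$
  changes $E$ by $-E_d$ plus terms of degree at least $d+1$. We iterate and
  pass to the limit.
\end{proof}

For tuples $\bk,\bl\in\{1,\dots,\nu\}^p$ we abbreviate
$g^{\bk\bl}=g^{k_1\ell_1}\cdots g^{k_p\ell_p}$.

\begin{theorem}[Positive twists]\label{thm:positive}
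  Suppose that $r$ has an almost K\"ahler structure, and let
  $\beta=-\I(\omega+\Omega)$ with $\Omega\in t\Zc$ real.
  \begin{enumerate}
  \item $\F_\beta$ is equivalent to a twist of the form
    \begin{equation}\label{eq:wick}
      \F=\sum_{p=0}^\infty\frac{(2t)^p}{p!}
      \sum_{\bk,\bl\in\{1,\dots,\nu\}^p}g^{\bk\bl}\;\cc{u_\bk}\otimes u_\bl ,
    \end{equation}
    with $u_\bl\in\U_\rC[[t]]$, $u_\emptyset=1$ and
    $u_{(\ell)}=\cc Z_\ell+\Ord(t)$.
  \item Let $\g$ act by derivations on a $^*$-algebra $\A$ over $\rC$, with
    $(x\la a)^*=x\la a^*$. Then the deformation \eqref{eq:udf} given by
    $\F$ is Hermitian, i.e.\ $(a\star b)^*=b^*\star a^*$. It is also
    strongly positive: every positive linear functional $\chi$ on $\A$
    satisfies $\chi(a^*\star a)\ge0$ for all $a\in\A[[t]]$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  The map $P$ sends words of length $m$ to elements of degree at least $m$.
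  Hence $\psi(b)=\sigma(P_b)$ is admissible, and the forms
  $b\mapsto\sigma(\partial_{\cc Z_{\ell_1}}\cdots
  \partial_{\cc Z_{\ell_p}}P_b)$ are continuous. Since $\psi=S\phi$ with
  $S$ invertible, Lemma~\ref{lem:free} writes these forms uniquely as
  $u_\bl\psi$. Clearly $u_\emptyset=1$. Also
  $(x\psi)(b)=\sigma\{P_b,P_x\}\equiv\sigma(\partial_xP_b)$ modulo $t$,
  which gives $u_{(\ell)}\equiv\cc Z_\ell$. By conjugation,
  \[
    \sigma(\partial_{Z_{k_1}}\cdots\partial_{Z_{k_p}}P_b)
    =\cc{(u_\bk\psi)(b^*)}=(\cc{u_\bk}\,\psi)(b).
  \]
  Expanding $\psi(ab)=\sigma(P_a\circ P_b)$ now shows that $(\beta,\psi)$
  realizes \eqref{eq:wick}. Lemma~\ref{lem:realize} gives the first part.

  In $\A$ we have $(u\la a)^*=\cc u\la a^*$. As $g$ is Hermitian,
  \eqref{eq:wick} yields $(a\star b)^*=b^*\star a^*$ and
  \begin{equation}\label{eq:squares}
    a^*\star a=\sum_{p=0}^\infty\frac{(2t)^p}{p!}
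    \sum_{\bk,\bl}g^{\bk\bl}(u_\bk\la a)^*(u_\bl\la a).
  \end{equation}
  Diagonalize the Hermitian form $g$ over the fraction field of $\rC$ and
  clear denominators. This gives
  $Mg^{k\ell}=\sum_j d_j\,\cc{c_{jk}}\,c_{j\ell}$ with $M>0$ and $d_j\ge0$
  in $\rR$ and $c_{jk}\in\rC$. So $M^p$ times the $p$-th summand of
  \eqref{eq:squares} is a non-negative combination of undeformed squares
  $b^*b$ with $b=\sum_jt^jb_j\in\A[[t]]$. A convergent sum of non-negative
  series is non-negative, so it suffices to show $\chi(b^*b)\ge0$.

  Positive functionals satisfy $\chi(b_i^*b_j)=\cc{\chi(b_j^*b_i)}$ and the
  Cauchy--Schwarz inequality
  $|\chi(b_i^*b_j)|^2\le\chi(b_i^*b_i)\chi(b_j^*b_j)$, see e.g.\
  \cite{BWrieffel}. Thus $\chi(b^*b)$ is real, and coefficients $b_j$ with
  $\chi(b_j^*b_j)=0$ do not contribute to it. It is therefore zero or
  begins with a term $t^{2j}\chi(b_j^*b_j)>0$.
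\end{proof}

\appendix

\section{Comparison with the Fedosov Twists}

In \cite[Thm.~5.6]{ESW} the bijection \eqref{eq:main} is given by
particular representatives $\F^{\mathrm{Fed}}_\Omega$, $\Omega\in t\Zc$. We
now determine their classes. From \cite{ESW} we take only the data which
define these elements, and none of the preceding results depends on this
appendix.

Let $\W$, $\sigma$ and $\partial_x$ be as in Section~\ref{sec:positive},
but over $\rR$ and with the product given by
$\exp(\frac t2\pi^{ij}\partial_{e_i}\otimes\partial_{e_j})$, where
$\pi=r+s$. The data are as follows.
\begin{enumerate}
\item A torsion-free connection $\nabla$ preserving $r$ and $s$. Each
  $\nabla_x$ is a linear vector field on $\g$ and acts as a derivation of
  $(\W,\circ)$.
\item Elements $\varrho_x\in\W$ of degree at least three, linear in
  $x\in\g$, with $\sigma(\varrho_x)=0$, which solve Fedosov's equation.
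  The value of that equation at the origin is
  \begin{equation}\label{eq:fedosov}
    \sigma\bigl(\partial_x\varrho_y-\partial_y\varrho_x
    -\{\varrho_x,\varrho_y\}\bigr)=\Omega(x,y).
  \end{equation}
  The Fedosov connection $D_x=-\partial_x+\nabla_x+\{\varrho_x,\cdot\,\}$
  is flat, i.e.\ $[D_x,D_y]=D_{[x,y]}$.
\item The Fedosov--Taylor series $\tau$ of $1\in\U$. It is a series as in
  $\W$, with coefficients in $\U$, such that $x\tau+D_x\tau=0$ and
  $\sigma(\tau)=1$.
\end{enumerate}
For $f\in\Fun$ put $Tf=(f\otimes\id)(\tau)\in\W$. The Fedosov twist is
defined by
\[
  (f\otimes h)(\F^{\mathrm{Fed}}_\Omega)=\sigma(Tf\circ Th).
\]

\begin{proposition}\label{prop:fedosov}
  For all choices of $\nabla$ and $s$, the element
  $\F^{\mathrm{Fed}}_\Omega$ is a twist equivalent to $\F_{\omega-\Omega}$.
  Hence $\Omega\mapsto\F^{\mathrm{Fed}}_\Omega$ also induces a bijection
  \eqref{eq:main}.
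\end{proposition}
\begin{proof}
  Since $\nabla_x$ preserves $r$, there is a quadratic function $q_x$ with
  $\nabla_x=\{q_x,\cdot\,\}$ on linear functions. Both sides are graded
  derivations, so they agree on $\W$. Thus $D_x=\{P_x,\cdot\,\}$ for
  $P_x=\omega(x,\cdot\,)+q_x+\varrho_x$. By flatness,
  $\{P_x,P_y\}-P_{[x,y]}$ is central, hence constant. Using
  $\sigma\nabla_x=0$ and \eqref{eq:fedosov} we find its value to be
  \[
    \sigma\{P_x,P_y\}
    =\omega(x,y)+\sigma\bigl(-\partial_x\varrho_y+\partial_y\varrho_x
    +\{\varrho_x,\varrho_y\}\bigr)
    =(\omega-\Omega)(x,y).
  \]
  So $P$ extends to a homomorphism $B_{\omega-\Omega}\to\W$. It is
  equivariant for $w\ra x=-D_xw$, and $\psi(b)=\sigma(P_b)$ is admissible.

  Put $f_b(u)=\psi(b\ra u)$. The properties of $\tau$ say that $T$ is
  equivariant and $\sigma(Tf)=f(1)$. Therefore $N(b)=Tf_b-P_b$ is
  equivariant and $\sigma N=0$. Suppose that $N\ne0$, and let $d$ be the
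  lowest degree occurring in any $N(b)$. In degree $d-1$ the identity
  $N(b)\ra x=N(b\ra x)$ says that every $\partial_x$ kills the part of
  $N(b)$ of degree $d$. That part is then constant, hence zero, which is a
  contradiction. So $Tf_b=P_b$, and
  \[
    \psi(ab)=\sigma(Tf_a\circ Tf_b)
    =(f_a\otimes f_b)(\F^{\mathrm{Fed}}_\Omega).
  \]
  This means that $(\omega-\Omega,\psi)$ realizes
  $\F^{\mathrm{Fed}}_\Omega$. Now apply Lemma~\ref{lem:realize} and
  Theorem~\ref{thm:class}.
\end{proof}

\begin{remark}
  The sign of $\Omega$ is due to the convention \eqref{eq:omega}. In
  \cite[Rem.~5.8]{ESW} it is conjectured that Drinfel'd's construction with
  a deformed cocycle reaches every class and matches the Fedosov
  classification. Theorem~\ref{thm:class} and
  Proposition~\ref{prop:fedosov} prove both statements for the algebraic
  form \eqref{eq:def} of that construction. For $\rR=\mathbb{R}$ and
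  $\Omega=0$ the comparison was obtained by Schnitzer \cite{Sch}, using
  Kontsevich's star product.
\end{remark}

\begin{thebibliography}{99}
\footnotesize

\bibitem{BFFLS} F.~Bayen, M.~Flato, C.~Fr{\o}nsdal, A.~Lichnerowicz,
  D.~Sternheimer, \emph{Deformation theory and quantization},
  Ann. Phys. \textbf{111} (1978), 61--151.

\bibitem{BBG} M.~Bertelson, P.~Bieliavsky, S.~Gutt,
  \emph{Parametrizing equivalence classes of invariant star products},
  Lett. Math. Phys. \textbf{46} (1998), 339--345.

\bibitem{Bou} N.~Bourbaki, \emph{Lie Groups and Lie Algebras, Chapters
  1--3}, Springer, 1989.

\bibitem{BG} K.~A.~Brown, S.~Gelaki, \emph{Twisted unipotent groups},
  arXiv:2407.07005.

\bibitem{BWpos} H.~Bursztyn, S.~Waldmann, \emph{On positive deformations of
  $^*$-algebras}, in: Conf\'erence Mosh\'e Flato 1999, Vol.~II, Kluwer,
  2000, 69--80.

\bibitem{BWrieffel} H.~Bursztyn, S.~Waldmann, \emph{Algebraic Rieffel
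  induction, formal Morita equivalence, and applications to deformation
  quantization}, J. Geom. Phys. \textbf{37} (2001), 307--364.

\bibitem{Dri} V.~G.~Drinfel'd, \emph{On constant quasiclassical solutions
  of the Yang--Baxter quantum equation},
  Sov. Math. Dokl. \textbf{28} (1983), 667--671.

\bibitem{ESW} C.~Esposito, J.~Schnitzer, S.~Waldmann, \emph{A universal
  construction of universal deformation formulas, Drinfeld twists and their
  positivity}, Pacific J. Math. \textbf{291} (2017), 319--358.
  Numbering as in arXiv:1608.00412.

\bibitem{ES} P.~Etingof, O.~Schiffmann, \emph{Lectures on Quantum Groups},
  International Press, 1998.

\bibitem{Fed} B.~V.~Fedosov, \emph{A simple geometrical construction of
  deformation quantization}, J. Differential Geom. \textbf{40} (1994),
  213--238.

\bibitem{Ger} M.~Gerstenhaber, \emph{On the deformation of rings and
  algebras}, Ann. Math. \textbf{79} (1964), 59--103.

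\bibitem{Gut} S.~Gutt, \emph{An explicit $*$-product on the cotangent
  bundle of a Lie group}, Lett. Math. Phys. \textbf{7} (1983), 249--258.

\bibitem{Hal} G.~Halbout, \emph{Formality theorem for Lie bialgebras and
  quantization of twists and coboundary $r$-matrices},
  Adv. Math. \textbf{207} (2006), 617--633.

\bibitem{Ham} K.~Hamachi, \emph{Quantum moment maps and invariants for
  $G$-invariant star products}, arXiv:math/0203209.

\bibitem{KS} A.~V.~Karabegov, M.~Schlichenmaier, \emph{Almost-K\"ahler
  deformation quantization}, Lett. Math. Phys. \textbf{57} (2001),
  135--148.

\bibitem{MV} C.~Moreno, L.~Valero, \emph{Star products and quantization of
  Poisson--Lie groups}, J. Geom. Phys. \textbf{9} (1992), 369--402.

\bibitem{Mov} M.~V.~Movshev, \emph{Twisting in group algebras of finite
  groups}, Funct. Anal. Appl. \textbf{27} (1993), 240--244.

\bibitem{Sch} J.~Schnitzer, \emph{Characteristic (Fedosov-)class of a twist
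  constructed by Drinfel'd}, arXiv:1903.06416.

\bibitem{XuMom} P.~Xu, \emph{Fedosov $*$-products and quantum momentum
  maps}, Comm. Math. Phys. \textbf{197} (1998), 167--197.

\bibitem{XuDyn} P.~Xu, \emph{Triangular dynamical $r$-matrices and
  quantization}, Adv. Math. \textbf{166} (2002), 1--49.

\end{thebibliography}

\end{document}
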